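# The frequency Nadir of arbitrarily heterogeneous power systems: An effective resistance law and the role of inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytical results on the frequency Nadir of a power network have relied on an aggregate system frequency, or on machines that are scaled copies of one another. We characterize the Nadir at individual buses for the linearized dynamics of any lossless network of strictly passive machines, with no proportionality or strong coupling assumption.

We show that every such network has an exact decomposition into uniformly damped second-order modes with positive weights. It follows that the Nadir lies between $R$ and $(1.8+\frac2\pi\ln Q)R$, where $R$ is an effective resistance in a static circuit and $Q$ is a quality factor that admits a bound independent of network size. The coefficient $2/\pi$ is optimal. For the worst Nadir over all reinforcements of a given grid the logarithmic gap disappears: it equals an explicit convex function of the parameters, up to a universal constant.

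These results determine when inertia matters and by how much adding it can do harm. They also give a convex method for allocating inertia, with a guarantee relative to the global optimum.

## I. Introduction

Protective relays in a power grid act on the frequency they measure locally. After a sudden imbalance, the largest excursion at a bus, its *Nadir*, decides whether load is shed or further machines trip. As converters replace synchronous generators, inertia becomes scarcer and less evenly spread. One would like to know how the Nadir depends on it, on the controls, and on the network.

Much of the system-theoretic literature uses quadratic metrics instead [3], [4], [5], which can often be expressed through resistance distances [6]. Paganini and Mallada [1], [2] brought the Nadir into this theory. For machines whose dynamics are *proportional* to a common model, they diagonalized the network and computed the Nadir of the center of inertia (COI) frequency. They found it to be independent of inertia for the swing dynamics, and decreasing in inertia when turbines are included.

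Two restrictions have persisted since. Results that drop proportionality concern an aggregate response. This response is recovered in the limit of high connectivity [2], [7], and its Nadir can be bounded through conditions on individual devices [8]. Modal results on individual buses keep proportionality. In particular, Jiang, Min and Zhang [9] show that the COI can hide large local excursions, and give an algorithm for the worst Nadir over buses and disturbances in proportional networks, leaving the general case for further research. For general networks, the placement of inertia under time-domain criteria is handled by numerical optimization [10], and adverse effects of inertia have been reported in models of cascading failure [11].

In this paper we remove both restrictions. Let $y_k(s)$ be the transfer function from frequency to net power of machine $k$, and let $L$ be the network Laplacian. We prove that the Nadir at bus $i$, after a unit step there, is governed by the number $R_i$ defined by

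$$
\frac1{R_i}=\inf_{s>0}\ \min_{x\in\mathbb R^n,\ x_i=1}\Big[\sum_k y_k(s)x_k^2+\frac1s\,x^TLx\Big].\tag{1}
$$

Only real values of $s$ appear, so (1) is a problem about resistors. The Nadir is at least $R_i$ and exceeds it by at most a logarithmic factor (Theorem 4), whose leading constant is optimal (Theorem 5). An integrated version of (1) bounds the Nadir under every future reinforcement of the grid, in the spirit of scale-free stability criteria [12]. On *every* network, it is the best such bound up to a universal constant (Theorem 6).

Our main tool is the integral representation of Stieltjes functions. Bounding transients through the positivity of a passive spectrum goes back to Zemanian [13]; see also [14]. Our modal decomposition is a relative of the conservative extensions of Figotin and Schenker [15], and of Milton's representation of non-selfadjoint resolvents in a shifted and squared variable [16]. To our knowledge, the two-sided Nadir bounds and their optimality are new.

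Section II presents the model and the general results. Sections III and IV apply them to swing and turbine dynamics, and Section V concludes. The longer proofs are in the appendices.

## II. Dynamic model without proportionality

We use the linearized model of [1]. There are $n$ buses, coupled by the Laplacian $L$ of nonnegative line susceptances. The machine at bus $i$ has transfer function $g_i(s)$ from its net power $u_i-(L\theta)_i$ to its angle $\theta_i$. We write

$$
g_i(s)=\frac1{s\,y_i(s)},\qquad y_i(s)=m_is+c_i(s),
$$

where $m_i>0$ is the inertia and $c_i$ is real rational, proper and stable. Set $M=\operatorname{diag}(m_i)$.

**Example 1** (swing dynamics). $y_i(s)=m_is+d_i$, with damping $d_i>0$.

**Example 2** (turbine dynamics). $y_i(s)=m_is+d_i+\dfrac{r_i^{-1}}{1+\tau_is}$, with $d_i>0$, inverse droop $r_i^{-1}\ge0$ and time constant $\tau_i>0$.

A step $u(t)=u_0\mathbb 1_{t\ge0}$ produces the frequencies $w(t)=\dot\theta(t)=h(t)u_0$, where $h(t)$ is the inverse Laplace transform of

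$$
H(s)=\big(s\operatorname{diag}(y_i(s))+L\big)^{-1}.
$$

Our metrics are

$$
N_i=\sup_{t\ge0}|h_{ii}(t)|,\qquad N=\max_{i,k}\,\sup_{t\ge0}|h_{ik}(t)|.
$$

Thus $N_i$ is the Nadir at a disturbed bus. The number $N$ is the worst Nadir over all buses and all disturbances with $\|u_0\|_1\le1$, which is the 1-norm case of the problem posed in [9].

### A. A class of heterogeneous machines

We impose one condition, to be checked separately on each machine. It is in force throughout.

**Assumption 1.** There is a *damping rate* $\gamma>0$ such that each $s\,y_i(s)$ is holomorphic, with nonnegative imaginary part, on

$$
\Omega=\{s:\ \operatorname{Re}s>-\gamma/2,\ \operatorname{Im}s>0\}.
$$

In Example 2, and in Example 1 with $r_i^{-1}=0$, we have

$$
\frac{\operatorname{Im}(s\,y_i(s))}{\operatorname{Im}s}=2m_i\operatorname{Re}s+d_i+\frac{r_i^{-1}}{|1+\tau_is|^2}.
$$

So any $\gamma\le\min_i d_i/m_i$ will do, whatever the droops and time constants. More generally, strict passivity suffices.

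**Lemma 1.** *If $\inf_{\omega\in\mathbb R}\operatorname{Re}c_i(j\omega)>0$ for every $i$, then Assumption 1 holds for some $\gamma>0$.*

The proof is in Appendix I. Note that under Assumption 1, the Cauchy–Riemann equations make $s\,y_i(s)$ nondecreasing on $s\ge0$. It is nonconstant and vanishes at $0$, so $y_i(s)>0$ for $s>0$.

### B. Modal decomposition

Let $\phi_\lambda(t)$ be the impulse response of $1/(s^2+\gamma s+\lambda)$, for $\lambda\ge0$. It satisfies

$$
|\phi_\lambda(t)|\le(\lambda+\gamma^2)^{-1/2}.\tag{2}
$$

Indeed, $V=(\dot\phi_\lambda+\gamma\phi_\lambda)^2+\lambda\phi_\lambda^2$ has $V(0)=1$ and $\dot V=-2\gamma\lambda\phi_\lambda^2\le0$. For $\lambda>0$ the maximum of $|\phi_\lambda|$ occurs where $\dot\phi_\lambda=0$, which gives (2). For $\lambda=0$ we have $\phi_0(t)=(1-e^{-\gamma t})/\gamma$.

We use the following classical facts [17, Chs. 6–7], [18].

**(S)** Let $F$ be holomorphic on $\mathbb C\setminus(-\infty,0]$ and positive on $(0,\infty)$. Suppose that $\operatorname{Im}F\le0$ on the upper half-plane and that $zF(z)\to\mu<\infty$ as $z\to+\infty$. Then

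$$
F(z)=\int_{[0,\infty)}\frac{d\rho(\lambda)}{z+\lambda}
$$

for a unique positive measure $\rho$, whose mass is $\mu$. The nontangential limit $F(-\lambda+j0)$ exists for almost every $\lambda$, and $-\frac1\pi\operatorname{Im}F(-\lambda+j0)$ is the density of the absolutely continuous part of $\rho$.

**Theorem 2** (modal decomposition). *There is a measure $\rho$ on $[0,\infty)$, with values in the real positive semidefinite matrices and total mass $M^{-1}$, such that*

$$
H(s)=\int\frac{d\rho(\lambda)}{s^2+\gamma s+\lambda}\quad(\operatorname{Re}s>0),\qquad h(t)=\int\phi_\lambda(t)\,d\rho(\lambda).\tag{3}
$$

*Proof.* The map $z=s^2+\gamma s$ has the inverse

$$
\sigma(z)=\sqrt{z+\gamma^2/4}-\gamma/2,
$$

which takes the upper half-plane onto $\Omega$ and $(0,\infty)$ onto itself.

By the open mapping theorem, $\operatorname{Im}(s\,y_i(s))>0$ on $\Omega$. Hence $s\operatorname{diag}(y_i(s))+L$ has positive definite imaginary part there, and is invertible. By conjugation it is invertible on the mirror image of $\Omega$, and it is positive definite for $s>0$. So for real $u\ne0$, the function $F_u(z)=u^TH(\sigma(z))u$ is holomorphic off $(-\infty,0]$ and positive on $(0,\infty)$.

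For $s\in\Omega$ and $x=H(s)u$,

$$
\operatorname{Im}\big(u^TH(s)u\big)=-\sum_i\operatorname{Im}(s\,y_i(s))\,|x_i|^2\le0.
$$

Also $zF_u(z)\to u^TM^{-1}u$. Thus (S) gives a positive measure $\rho_u$ for each $u$. By uniqueness, $\rho_u=u^T\rho\,u$ for the matrix measure $\rho$ obtained by polarization. This proves the first identity. The second follows from (2), Fubini's theorem and uniqueness of Laplace transforms. ∎

For swing machines with $d_i=\gamma m_i$, the measure $\rho$ consists of atoms at the eigenvalues of $M^{-1/2}LM^{-1/2}$, and (3) is the diagonalization of [1]. Heterogeneity and higher-order controls spread these atoms out, but the weights remain positive.

### C. The Nadir as an effective resistance

For $s>0$, let $E_s(x)$ be the bracket in (1), and put $Z_i(s)=sH_{ii}(s)$. Then

$$
Z_i(s)=\Big(\min_{x_i=1}E_s(x)\Big)^{-1}=\max_x\big(2x_i-E_s(x)\big).\tag{4}
$$

This is the effective resistance from node $i$ to ground in a circuit where each line has conductance equal to its susceptance divided by $s$, and node $k$ is grounded through the conductance $y_k(s)$. We define

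$$
R_i=\sup_{s>0}Z_i(s),\qquad B=\frac2\pi\int_0^\infty H(s_v)\,dv,\quad\text{where } s_v=\sigma(\gamma^2+v^2).\tag{5}
$$

Both are computed by solving positive definite linear systems with the sparsity of the grid.

A *reinforcement* of the network is obtained by adding buses, adding or strengthening lines, and replacing machines by others whose $y_k(s)$ is at least as large for all $s>0$. We require that Assumption 1 still hold with the same $\gamma$. Subject to this, any increase of inertia, damping or inverse droop is a reinforcement.

**Proposition 3.** *$R_i$ and $B_{ii}$ do not increase under reinforcement. For fixed $\gamma$, they are convex in any parameters on which $L$ and the $y_k$ depend affinely.*

*Proof.* Both properties hold for $Z_i(s)$ by the last expression in (4), which is Rayleigh's monotonicity argument. They are preserved by suprema and by integrals with positive weights. ∎

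Our main result compares these static quantities with the Nadir. Let

$$
Q_i=\frac1{\gamma m_iR_i},\qquad \Lambda(Q)=1.8+\frac2\pi\ln Q.
$$

**Theorem 4** (Nadir law). *For every network and every bus $i$, we have $Q_i\ge1$ and*

$$
R_i\ \le\ N_i\ \le\ B_{ii}\ \le\ \Lambda(Q_i)\,R_i.\tag{6}
$$

*For every step disturbance, $|w_i(t)|^2\le B_{ii}\,u_0^TBu_0$ at all times. In particular,*

$$
\max_iR_i\ \le\ N\ \le\ \max_iB_{ii}\ \le\ \max_i\Lambda(Q_i)R_i.\tag{7}
$$

*Proof.* The number $Z_i(s)=\int_0^\infty se^{-st}h_{ii}(t)\,dt$ is an average of $h_{ii}$, so $R_i\le N_i$.

Since $\frac2\pi\int_0^\infty(a^2+v^2)^{-1}dv=1/a$, Theorem 2 gives

$$
B=\int(\lambda+\gamma^2)^{-1/2}\,d\rho(\lambda).\tag{8}
$$

By (2) and (3), $-B\preceq h(t)\preceq B$. Thus $B^{-1/2}h(t)B^{-1/2}$ has norm at most one. This gives $N_i\le B_{ii}$, the bound on $w_i$, and $|h_{ik}(t)|^2\le B_{ii}B_{kk}$. Equation (8) also gives $B_{ii}\le1/(\gamma m_i)$, so $Q_i\ge1$.

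It remains to prove the last inequality in (6). Replacing $y_k(s)$ by $y_k(\gamma s)$ and $L$ by $L/\gamma$ is a change of time unit that preserves $R_i$, $N_i$, $B$ and $Q_i$. So we may take $\gamma=1$. Then $s_v(s_v+1)=1+v^2$, and

$$
\frac1{s_v}=\frac{\sqrt{v^2+5/4}+1/2}{1+v^2}\le\frac1{(1+v^2)^{1/2}}+\frac1{8(1+v^2)^{3/2}}+\frac1{2(1+v^2)}.
$$

Therefore

$$
\int_0^{Q_i}\frac{dv}{s_v}\le\operatorname{arsinh}Q_i+\frac18+\frac\pi4\le\ln Q_i+1.8.
$$

For $v\le Q_i$ we use $H_{ii}(s_v)\le R_i/s_v$. For $v>Q_i$ we use $H_{ii}(s_v)\le1/(m_iv^2)$, which follows from (3); this part integrates to at most $1/(m_iQ_i)=R_i$. Hence $B_{ii}\le\frac2\pi(\ln Q_i+2.8)R_i\le\Lambda(Q_i)R_i$. ∎

The factor $\Lambda(Q_i)$ does not grow with the network. For Examples 1 and 2, taking $x=e_i$ in (1) gives

$$
Q_i\le\frac1\gamma\left(\frac{d_i+r_i^{-1}}{m_i}+2\sqrt{\frac{L_{ii}}{m_i}}\right).\tag{9}
$$

This is a ratio of local rates to the damping rate. A value of $200$ on the right gives $\Lambda(Q_i)<5.2$.

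**Remark 1.** The proof of (6) applies to $\sup_t|u^Th(t)u|$ for any real $u\neq0$, with $H_{ii}$, $B_{ii}$ and $1/m_i$ replaced by $u^THu$, $u^TBu$ and $u^TM^{-1}u$. This covers disturbances shared among several machines, and transfers between two buses.

**Remark 2.** If some machines have $d_i=0$, Theorem 2 still holds with $\gamma=0$. Then $|\phi_\lambda(t)|\le\sqrt2\,(\lambda+T^{-2})^{-1/2}$ for $t\le T$. Splitting the corresponding integral at $v=1/(m_iR_i)$ gives, for finite $R_i$,

$$
\sup_{t\le T}|h_{ii}(t)|\le R_i\Big(1+\operatorname{arsinh}\frac{T}{m_iR_i}\Big).
$$

### D. Optimality of the bounds

The logarithm in (6) is needed, with its exact coefficient.

**Theorem 5.** *There is a sequence of star networks of swing machines, with hub $1$, along which $Q_1\to\infty$ and*

$$
\frac{N_1}{R_1\ln Q_1}\longrightarrow\frac2\pi.
$$

The proof is in Appendix II. The bound $B_{ii}$ is optimal in a stronger sense, which holds for each network separately. Let $N_i^+$ be the supremum of the Nadir at bus $i$ over all reinforcements. This is the Nadir that can be guaranteed without knowing what equipment will be connected later.

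**Theorem 6** (guaranteed Nadir). *There is a universal constant $c_0>0$ such that, for every network and every bus $i$,*

$$
c_0B_{ii}\ \le\ N_i^+\ \le\ B_{ii}.
$$

*A Nadir of at least $c_0B_{ii}$ is reached by attaching to bus $i$, through radial lines, finitely many swing machines with damping-to-inertia ratio $\gamma$.*

The upper bound follows from Proposition 3 and Theorem 4. The lower bound is proved in Appendix III, by tuning the added machines so that all frequency scales return to bus $i$ in phase. We note the following.

- Any upper bound on $N_i$ that does not increase under reinforcement is at least $c_0B_{ii}$, on every network.
- A reinforcement can multiply the Nadir by at most $\Lambda(Q_i)$, since $N_i^+\le B_{ii}\le\Lambda(Q_i)N_i$.
- Our proof gives only $c_0=10^{-10}$, so the lower bound is a statement about scaling. The constant $1$ in the upper bound is attained by a single swing machine with $d=\gamma m$.

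### E. Reduction to areas

For a set of buses $A$ containing $i$, define

$$
b_A=\min\{x^TLx:\ x_i=1,\ x_k=0\text{ for }k\notin A\},
$$

$$
Y_A(s)=\sum_{k\in A}y_k(s)+\frac{b_A}s,\qquad S_A=\inf_{s>0}Y_A(s).
$$

Here the machines of $A$ are merged into one, which is tied to an infinite bus by the effective susceptance $b_A$ between $i$ and the outside of $A$. We call $S_A$ the *strength* of the area. When $A$ is the whole network, $b_A=0$ and we recover the aggregate model of [2], [7].

**Proposition 7** (weakest area). *With $S_*=\min_{A\ni i}S_A$,*

$$
\frac1{S_*}\le R_i\le\frac4{S_*},\qquad\text{and hence}\qquad\frac1{S_*}\le N_i\le\frac{4\Lambda(Q_i)}{S_*}.
$$

*Proof.* We use the standard truncation argument for capacities to show that

$$
\tfrac14\min_{A\ni i}Y_A(s)\le\frac1{Z_i(s)}\le\min_{A\ni i}Y_A(s).\tag{10}
$$

Truncating the entries of $x$ to $[0,1]$ does not increase $x^TLx$. So $b_A$ has a minimizer with entries in $[0,1]$, and this vector has $E_s(x)\le Y_A(s)$.

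Conversely, given $x$ with $x_i=1$, let $A=\{k:x_k>1/2\}$. The test vector $(2x-\mathbf 1)_+$ gives $b_A\le4x^TLx$, and $\sum_{k\in A}y_k(s)\le4\sum_ky_k(s)x_k^2$. Thus $Y_A(s)\le4E_s(x)$. This proves (10), and we take the infimum over $s$. ∎

## III. Consequences for the swing dynamics

For Example 1 the optimization over $s$ is explicit. Write $D=\operatorname{diag}(d_k)$, and let $m_A$, $d_A$ be the total inertia and damping of $A$. Then

$$
\frac1{R_i}=\min_{x_i=1}\Big[x^TDx+2\sqrt{(x^TMx)(x^TLx)}\Big],\qquad S_A=d_A+2\sqrt{m_Ab_A}.\tag{11}
$$

Inertia enters only through its product with the stiffness of the network. For the whole system the stiffness is zero and inertia drops out, in agreement with [1]. For a smaller area, inertia is the main source of strength once $m_Ab_A>d_A^2$.

### A. Meshed networks

For grids that are more than one-dimensional, the Nadir is determined without a logarithm.

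**Proposition 8.** *Let $C\ge1$ and $\delta>1$. Suppose that $m\le m_k\le Cm$ and $d\le d_k\le Cd$ for all $k$, that $L_{ii}\le Cb$, and that $d^2\le mb$. Suppose also that for every integer $\ell\ge1$, at least $\min(n,\ell^\delta/C)$ buses can be reached from $i$ through at most $\ell$ lines of susceptance at least $b$. Then*

$$
N_i\asymp\frac1{nd}+\frac1{\sqrt{mb}},
$$

*with constants depending only on $C$ and $\delta$.*

The proof is in Appendix IV. The first term is the one seen by the system frequency. The second is independent of $n$, and it dominates in large networks. So at the level of individual buses, inertia has a leading role even without turbines.

### B. Removing and adding inertia

Take $\gamma=\min_kd_k/m_k$, and let $\kappa_i=d_i/(\gamma m_i)\ge1$. This number measures the departure from proportionality. It is unchanged when all inertias are scaled by a common factor.

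**Proposition 9.**

*(a) For every network, $N_i\le\Lambda(\kappa_i)/d_i$. If all ratios $d_k/m_k$ are equal, then $N_i\le1/d_i$.*

*(b) For every $\kappa>1$ there is a star network with equal ratios, and hence $N_1\le1/d_1$ at its hub, with the following property. Multiplying the inertia of each leaf by $\kappa$, and changing nothing else, gives $N_1\ge\frac{2c_0}{\pi}(\ln\kappa)/d_1$.*

*Proof.* (a) By (11), $R_i\le1/d_i$, so $Q_i\ge\kappa_i$. Since $\Lambda(Q)/Q$ decreases on $Q\ge1$,

$$
N_i\le\frac{\Lambda(Q_i)}{\gamma m_iQ_i}\le\frac{\Lambda(\kappa_i)}{\gamma m_i\kappa_i}=\frac{\Lambda(\kappa_i)}{d_i}.
$$

For equal ratios, use $B_{ii}\le1/(\gamma m_i)=1/d_i$.

(b) Start from a single bus with $d_1=1$ and $m_1=1/\kappa$. It satisfies Assumption 1 with $\gamma=1$. Since $s_v\le1+v$,

$$
B_{11}\ge\frac2\pi\int_1^\infty\frac{ds}{s+s^2/\kappa}=\frac2\pi\ln(1+\kappa).
$$

Theorem 6 provides leaves with $d_k=m_k$ for which $N_1\ge\frac{2c_0}\pi\ln\kappa$. Dividing their inertias by $\kappa$ gives a star in which every ratio equals $\kappa$. ∎

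Thus damping alone bounds the Nadir, however low the overall inertia, at a cost logarithmic in the heterogeneity. Part (b) shows that this cost is unavoidable, and that adding inertia can increase the Nadir at a bus by an arbitrarily large factor.

## IV. Consequences for turbine dynamics

We now consider Example 2, with arbitrary parameters at each bus.

### A. Area strength and the effect of inertia

Define

$$
T_A=\inf_{s>0}\Big[m_As+\sum_{k\in A}\frac{r_k^{-1}}{1+\tau_ks}\Big].
$$

**Proposition 10.**

*(a) The strength of an area satisfies*

$$
\tfrac12\big(d_A+2\sqrt{m_Ab_A}+T_A\big)\le S_A\le d_A+2\sqrt{m_Ab_A}+T_A.
$$

*(b) If all inertias are multiplied by $\alpha\in(0,1)$, the new resistance $R_i^\alpha$ satisfies*

$$
R_i\le R_i^\alpha\le\min\big(R_i/\sqrt\alpha,\ 1/d_i\big).
$$

*Proof.* (a) Dropping terms from $Y_A$ gives $S_A\ge d_A+\max(2\sqrt{m_Ab_A},T_A)$. For the upper bound, evaluate $Y_A$ at $s_1+s_2$, where $s_1$ nearly minimizes $m_As+b_A/s$ and $s_2$ nearly attains $T_A$.

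(b) A term-by-term comparison shows that the new energy satisfies $\sqrt\alpha\,E_{\sqrt\alpha s}(x)\le E_s^\alpha(x)\le E_s(x)$. Also $E_s^\alpha(x)\ge d_ix_i^2$. ∎

For a common time constant $\tau$, put $K_A=\sum_{k\in A}r_k^{-1}$. Then

$$
T_A=\begin{cases}2\sqrt{m_AK_A/\tau}-m_A/\tau,&m_A<\tau K_A,\\ K_A,&m_A\ge\tau K_A.\end{cases}
$$

So inertia acts through two geometric means: one with the line stiffness $b_A$, and one with the turbine ramp rate $K_A/\tau$. The COI analysis of [1] sees only the second.

### B. Allocation of inertia and control

Fix $\gamma$ and the $\tau_k$. Let the vector $\xi$ of inertias, dampings, inverse droops and susceptances range over a compact convex set $X$, on which $m_k>0$ and $d_k\ge\gamma m_k$. Budgets and equipment limits define such sets. Let $\bar Q$ bound all the $Q_i$ on $X$; by (9), it can be read off from local limits.

**Proposition 11.** *The minimization of $J(\xi)=\max_iB_{ii}(\xi)$ over $X$ is a convex problem. Any minimizer $\hat\xi$ satisfies*

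$$
N(\hat\xi)\le J(\hat\xi)\le\Lambda(\bar Q)\,\inf_{\xi\in X}N(\xi).
$$

*It also minimizes $\max_iN_i^+$ to within the universal factor $1/c_0$.*

*Proof.* Convexity is Proposition 3. For any $\xi\in X$, (7) gives $N(\hat\xi)\le J(\hat\xi)\le J(\xi)\le\Lambda(\bar Q)N(\xi)$. The last claim follows in the same way from Theorem 6. ∎

Differentiating (5) gives the value of inertia at bus $k$ for the protection of bus $i$:

$$
-\frac{\partial B_{ii}}{\partial m_k}=\frac2\pi\int_0^\infty s_v^2H_{ik}(s_v)^2\,dv.
$$

## V. Conclusions

A positive modal decomposition exists for any lossless network of strictly passive machines. It reduces the worst Nadir at individual buses to a static resistance problem, up to a logarithm with a sharp coefficient. For the Nadir guaranteed under reinforcement, the reduction holds up to a universal constant.

Up to these factors, the Nadir is set by the weakest area around the disturbance. Inertia strengthens an area through its geometric means with line stiffness and turbine ramp rate. Adding inertia can make the Nadir worse, but only by a logarithmic factor.

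The results concern the linearized model with passive machines. For a specified pair of distinct buses we obtain only an upper bound. Matching lower bounds for such pairs, and extensions to lossy lines and nonlinear power flows, remain open.

## Appendix I. Proof of Lemma 1

Drop the index $i$. Let $\operatorname{Re}c(j\omega)\ge\varepsilon>0$, and write $c(s)=c_\infty+\mathsf C(sI-\mathsf A)^{-1}\mathsf B$ with real matrices and $\mathsf A$ Hurwitz. Then $c_\infty\ge\varepsilon$, and

$$
s\,c(s)=c_\infty s+\mathsf{CB}+\mathsf{CA}(sI-\mathsf A)^{-1}\mathsf B.
$$

On the first quadrant, $\operatorname{Im}(s\,c(s))$ is harmonic and bounded below, and it is nonnegative on the boundary. By the Phragmén–Lindelöf principle it is nonnegative throughout the quadrant.

Next,

$$
\Delta(s):=\frac{\operatorname{Im}(s\,c(s))}{\operatorname{Im}s}=c_\infty-\mathsf{CA}(sI-\mathsf A)^{-1}(\bar sI-\mathsf A)^{-1}\mathsf B.
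$$

The right side is uniformly continuous on a strip around the imaginary axis, and equals $\operatorname{Re}c(j\omega)$ on the axis. So $\Delta\ge\varepsilon/2$ on a pole-free strip $-\eta\le\operatorname{Re}s\le0$, for some $\eta>0$. Since $\operatorname{Im}(s\,y(s))/\operatorname{Im}s=2m\operatorname{Re}s+\Delta(s)$, we may take $\gamma=\min(2\eta,\varepsilon/(2m))$. Finally, take the minimum over machines. ∎

## Appendix II. Proof of Theorem 5

Write $z=s^2+\gamma s$. A *spur* with parameters $b,\nu>0$ is a swing machine with inertia $b/\nu$ and damping $\gamma b/\nu$, joined to bus $i$ by a line of susceptance $b$. Eliminating the new bus adds

$$
b-\frac{b^2}{b+bz/\nu}=\frac{bz}{z+\nu}\tag{12}
$$

to the $(i,i)$ entry of $H^{-1}$, and therefore to $1/H_{ii}$. We need a form of Foster's reactance theorem [19].

**Lemma 12.** *Let $F(z)=\sum_{k=0}^Ka_k/(z+\lambda_k)$, with $a_k>0$ and $0=\lambda_0<\dots<\lambda_K$. Then, with $m=1/\sum_ka_k$ and suitable $b_k,\nu_k>0$,*

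$$
\frac1{F(z)}=mz+\sum_{k=1}^K\frac{b_kz}{z+\nu_k}.
$$

*Proof.* The rational function $zF(z)$ has degree $K$, has positive derivative between its poles, and is positive at $0$. So it has exactly one zero $-\nu_k$ in each interval $(-\lambda_k,-\lambda_{k-1})$, and no others. Its reciprocal has positive residues $b_k$ at these points and tends to $m$ at infinity. ∎

*Proof of Theorem 5.* For $K\ge3$, take $\gamma=1/\ln K$ and

$$
F(z)=\frac{\gamma^2}z+\sum_{k=1}^K\frac1{z+(4k+1)^2+\gamma^2/4}.
$$

By Lemma 12 and (12), there is a star with $m_1=1/(K+\gamma^2)$ and all ratios $d_k/m_k$ equal to $\gamma$, for which

$$
H_{11}(s)=F(s^2+\gamma s)=\frac{\gamma^2}{s(s+\gamma)}+\sum_{k=1}^K\frac1{(s+\gamma/2)^2+(4k+1)^2}.
$$

Comparing the sum with an integral gives

$$
Z_1(s)\le\gamma+\int_0^\infty\frac{s\,dx}{s^2+16x^2}=\gamma+\frac\pi8.
$$

The term $k=1$ gives $Z_1(5)\ge1/12$. So $1/12\le R_1\le\gamma+\pi/8$, and $\ln Q_1=(1+o(1))\ln K$.

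At $t=\pi/2$ all the oscillatory modes are in phase, so

$$
N_1\ge h_{11}(\pi/2)\ge e^{-\pi\gamma/4}\sum_{k=1}^K\frac1{4k+1}=\Big(\frac14+o(1)\Big)\ln K.
$$

Hence $\liminf N_1/(R_1\ln Q_1)\ge2/\pi$. Theorem 4 gives the matching upper limit. ∎

## Appendix III. Proof of Theorem 6

We prove the lower bound, with the time unit chosen so that $\gamma=1$. In this appendix measures are scalar and are parametrized by $\omega=\sqrt\lambda$. Put

$$
W(\omega)=(1+\omega^2)^{-1/2},\qquad\psi(\omega)=\phi_{\omega^2}(1),
$$

$$
F_0(z)=H_{ii}(\sigma(z))=\int\frac{d\rho_0(\omega)}{z+\omega^2}.
$$

Then $B_{ii}=\int W\,d\rho_0$ and $h_{ii}(1)=\int\psi\,d\rho_0$.

**Step 1: frequencies that are in phase.** Let

$$
G=\{\omega\ge2\pi:\ \omega\bmod2\pi\in[\pi/3,2\pi/3]\}.
$$

For $\omega\in G$ we have $\psi(\omega)=e^{-1/2}\sin\omega'/\omega'$, where $\omega'=\sqrt{\omega^2-1/4}$ and $0\le\omega-\omega'\le1/(8\pi)$. Since $e^{-1/2}\big(\frac{\sqrt3}2-\frac1{8\pi}\big)>\frac12$, it follows that $\psi\ge W/2$ on $G$. Together with (2), this gives

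$$
\psi\ge\big(\tfrac32\mathbb 1_G-1\big)W\quad\text{on }[0,\infty).\tag{13}
$$

**Step 2: a target spectrum.** For $\nu\ge0$, let $a_\nu=2\pi\lceil\sqrt{1+\nu^2}\,\rceil$ and $I_\nu=G\cap[a_\nu,2a_\nu]$. The set $I_\nu$ has length $a_\nu/6$. Spread the mass of $\rho_0$ at $\nu$ uniformly over $I_\nu$, and define

$$
f(\omega)=\int\frac6{a_\nu}\mathbb 1_{I_\nu}(\omega)\,d\rho_0(\nu),\qquad F_1(z)=\int\frac{f(\omega)\,d\omega}{z+\omega^2},\qquad\beta=\int Wf\,d\omega.
$$

The density $f$ is supported in $G$. Mass has moved only to higher frequencies, so $0<F_1\le F_0$ on $(0,\infty)$. On $I_\nu$ we have $1/(3a_\nu)\le W\le1/a_\nu$. Moreover $a_\nu\le4\pi/W(\nu)$. Therefore

$$
\beta\ge\frac13\int\frac{d\rho_0(\nu)}{a_\nu}\ge\frac{B_{ii}}{12\pi}.\tag{14}
$$

**Step 3: an ideal reinforcement.** Let $\Gamma=(1080\pi)^2$, and define

$$
\frac1F=\frac1{F_0}+\frac\Gamma{F_1},\qquad q=\frac{F_1}{\Gamma F_0},\qquad\text{so that}\qquad\Gamma F=\frac{F_1}{1+q}.
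$$

The function $F$ satisfies the hypotheses of (S); call its measure $\rho_*$. Since $\Gamma F\le F_1$ on $(0,\infty)$,

$$
\Gamma\int W\,d\rho_*=\frac2\pi\int_0^\infty\Gamma F(1+v^2)\,dv\le\beta.\tag{15}
$$

We show that most of this weighted mass lies in $G$. The argument is modeled on the harmonic-function proof of Kolmogorov's weak-type inequality.

On the upper half-plane, $\operatorname{Im}(1/F)\ge\Gamma\operatorname{Im}(1/F_1)$. Hence

$$
-\Gamma\operatorname{Im}F=\Gamma|F|^2\operatorname{Im}\frac1F\ \ge\ \frac{-\operatorname{Im}F_1}{|1+q|^2}\ \ge\ \frac{-\operatorname{Im}F_1}{(1+|q|)^2}.\tag{16}
$$

The arguments of $F_0$ and $F_1$ both lie in $(-\pi,0)$ on the upper half-plane, and both lie in $(0,\pi)$ on the lower one. With principal roots, $\zeta=\sqrt{F_1}/\sqrt{\Gamma F_0}$ is therefore holomorphic with positive real part on $\mathbb C\setminus(-\infty,0]$, and $\zeta^2=q$. So $\chi=\zeta/(1+\zeta)$ satisfies $|\chi|^2\le\operatorname{Re}\chi\le1$, and

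$$
1-\frac1{(1+|q|)^2}\le\frac{2|q|}{1+|q|}\le\frac{4|q|}{(1+\sqrt{|q|})^2}\le4|\chi|^2\le4\operatorname{Re}\chi.\tag{17}
$$

The function $U(p)=\operatorname{Re}\chi(p^2)$ is bounded, nonnegative and harmonic on $\operatorname{Re}p>0$. It has nontangential boundary values $U(j\omega)$ almost everywhere, and these are even in $\omega$. Pass to the boundary in (16) and (17), and use (S). The singular part of $\rho_*$ is nonnegative, so

$$
\Gamma\,d\rho_*(\omega)\ge\big(1-4U(j\omega)\big)f(\omega)\,d\omega.\tag{18}
$$

For real $a>0$ we have $U(a)\le\zeta(a^2)\le\Gamma^{-1/2}$. Poisson's formula then gives

$$
\Gamma^{-1/2}\ge\frac2\pi\int_0^\infty\frac{a\,U(j\omega)}{a^2+\omega^2}\,d\omega\ge\frac2{5\pi a}\int_a^{2a}U(j\omega)\,d\omega.
$$

Apply this with $a=a_\nu$, and use $W\le1/a_\nu$ on $I_\nu$ together with (14):

$$
\int W(\omega)U(j\omega)f(\omega)\,d\omega\le\frac{15\pi}{\sqrt\Gamma}\int\frac{d\rho_0(\nu)}{a_\nu}\le\frac{45\pi}{\sqrt\Gamma}\,\beta=\frac\beta{24}.
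$$

By (18), $\Gamma\int_GW\,d\rho_*\ge5\beta/6$. Now (13), (15) and (14) give

$$
\int\psi\,d\rho_*\ge\frac1\Gamma\Big(\frac32\cdot\frac56-1\Big)\beta\ge\frac{B_{ii}}{48\pi\Gamma}>10^{-10}B_{ii}.\tag{19}
$$

**Step 4: realization by finitely many machines.** Discretize $f$ and add a vanishing atom at $0$. This exhibits $F_1$ as a pointwise limit, on $(0,\infty)$, of functions of the form in Lemma 12. The term $mz$ in that lemma differs from $m\nu z/(z+\nu)$ by at most $mz^2/\nu$, and $\nu$ may be taken arbitrarily large. So $\Gamma/F_1$ is a pointwise limit of finite sums $P_l$ of terms of the form (12).

Attach the spurs corresponding to $P_l$ to bus $i$. The result is a reinforcement with

$$
H^{(l)}_{ii}(\sigma(z))=\big(1/F_0(z)+P_l(z)\big)^{-1}\longrightarrow F(z),\qquad z>0.
$$

By Theorem 2, the associated measures $\rho^{(l)}$ all have mass $1/m_i$. Every vague limit point has transform $F$, because $1/(z+\omega^2)$ vanishes as $\omega\to\infty$. By Helly's theorem and the uniqueness in (S), $\rho^{(l)}\to\rho_*$ vaguely on $[0,\infty)$.

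Since $\psi$ is continuous and vanishes at infinity,

$$
h^{(l)}_{ii}(1)=\int\psi\,d\rho^{(l)}\longrightarrow\int\psi\,d\rho_*.
$$

By (19), the Nadir at bus $i$ exceeds $10^{-10}B_{ii}$ for all large $l$. ∎

## Appendix IV. Proof of Proposition 8

Implied constants depend only on $C$ and $\delta$.

By (11), the whole network has strength at most $Cnd$. The area $\{i\}$ has strength at most $Cd+2C\sqrt{mb}\le3C\sqrt{mb}$. Proposition 7 gives the lower bound.

For the upper bound take $\gamma=d/(Cm)$. Let $A\ni i$ be a proper subset, and put $\ell=\lfloor(C|A|)^{1/\delta}\rfloor+1$. By hypothesis, some path from $i$ with at most $\ell$ lines, each of susceptance at least $b$, leaves $A$. Cauchy–Schwarz along this path gives

$$
b_A\ge b/\ell\gtrsim b|A|^{-1/\delta}.
$$

Let $\vartheta=1/(1+\delta)<1/2$. The weighted arithmetic–geometric mean inequality gives

$$
sY_A(s)\ge|A|ms^2+b_A\gtrsim(ms^2)^\vartheta b^{1-\vartheta}.
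$$

Also $sY_A(s)\ge ms^2$, and for the whole network $sY_A(s)\ge nms^2$. So (10) yields

$$
H_{ii}(s)\lesssim\frac1{nms^2}+\min\Big\{\frac1{ms^2},\ \frac1{(ms^2)^\vartheta b^{1-\vartheta}}\Big\}.
$$

By (3), $H_{ii}$ is decreasing on $s>0$, and $s_v\ge(\gamma+v)/3$. Split the integral of the minimum at $s=\sqrt{b/m}$ and use $2\vartheta<1$, to obtain

$$
N_i\le B_{ii}\le\frac6\pi\int_{\gamma/3}^\infty H_{ii}(s)\,ds\lesssim\frac1{nm\gamma}+\frac1{\sqrt{mb}}\lesssim\frac1{nd}+\frac1{\sqrt{mb}}.\qquad∎
$$
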